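\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{poletsky}{Poletsky's theorem}
\newtheorem*{aleks}{Aleksandrov's theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\I}{\mathcal{I}_0}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Equivalent arrangements in complex interpolation]{On the equivalence of arrangements in complex interpolation for families of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two measurable ways of placing normed spaces on the unit circle always give the same complex interpolation space at $0$. This happens exactly when both come from a third one by composition with inner functions vanishing at $0$. It is enough to test three-dimensional spaces, or to have a uniform one-sided bound for Hilbert spaces. For any two placements we also find the optimal exponent of the distortion: it is a transport distance whose plans are pairs of inner functions. Qiu's characterization of the transformations that preserve interpolation at $0$ is the case where one placement is the identity.
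\end{abstract}
\maketitle

\section*{Introduction}

The interpolation method of Coifman, Cwikel, Rochberg, Sagher and Weiss \cite{CCRSW} produces a Banach space from a family of spaces placed on the unit circle. We study how the result depends on the placement. All normed spaces will be complex and finite dimensional.

We write $\D$ for the open unit disc, $\T$ for its boundary and $m$ for normalised arc length. The set of inner functions vanishing at $0$ is denoted by $\I$. Its elements preserve $m$. The orthogonal projection of $L^2(\T)$ onto $H^2_0=zH^2$ is denoted by $P_+$. On $\C^N$ we use the Euclidean norm $|x|$ and the pairing $x\cdot y=\sum x_jy_j$.

It is convenient to separate the spaces from their positions. Fix a compact metric space $(\Omega,d)$ of labels. The main examples are $\T$ and the set $\{1,\dots,n\}$ with all nonzero distances equal to $1$. An \emph{arrangement} is a Borel map $a:\T\to\Omega$, considered up to null sets. A \emph{family} $E$ of dimension $N$ consists of norms $\|\cdot\|_\omega$, $\omega\in\Omega$, on $\C^N$ which are Borel in $\omega$ and uniformly equivalent to $|\cdot|$. It is \emph{Hilbertian} if all these norms are, and \emph{$L$-Lipschitz} if
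$$\|x\|_\omega\le e^{Ld(\omega,\omega')}\|x\|_{\omega'}\qquad(x\in\C^N,\ \omega,\omega'\in\Omega).$$
The interpolation space $E[a]$ at $0$ is $\C^N$ with the norm
$$\|x\|_{E[a]}=\inf\Big\{\esssup_{\gamma\in\T}\|f(\gamma)\|_{a(\gamma)}: f\in H^\infty(\C^N),\ f(0)=x\Big\}.$$
For two arrangements we put $D_E(a,b)=\|Id:E[a]\to E[b]\|$.

With two labels, $E[a]$ depends only on the distribution of $a$ \cite[Cor.~5.1]{CCRSW}. Cwikel and Janson \cite{CJ} showed that this fails with three labels. Qiu \cite{Qiu} gave examples consisting of three Hilbert spaces and proved the following theorem. (Our references to \cite{Qiu} use the arXiv numbering.)

\begin{thm}[{\cite[Prop.~0.2 and Th.~3.4]{Qiu}}]\label{qiu}
Let $\Omega=\T$ and let $\Theta:\T\to\T$ be measurable. Then $E[\Theta]=E[\mathrm{id}]$ for all families $E$ if and only if $\Theta\in\I$.
\end{thm}

The easy half of this theorem holds for all arrangements. A proof is included in the appendix.

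\begin{prop}\label{invariance}
If $u\in\I$, then $E[a\circ u]=E[a]$ isometrically for every family $E$ and every arrangement $a$.
\end{prop}

Theorem \ref{qiu} uses families that can distinguish all points of the circle. It does not tell when two given partitions of $\T$ into three sets define the same method, and it does not measure the failure of invariance. We answer both questions for arbitrary arrangements.

First, $E[a]=E[b]$ for all $E$ if and only if
$$a=c\circ\varphi_1,\qquad b=c\circ\varphi_2$$
for some arrangement $c$ and some $\varphi_1,\varphi_2\in\I$ (Theorem \ref{main}). This conclusion already follows from the inequality $D_E(a,b)\le1$ in dimension three. It also follows from a uniform bound on $D_E(a,b)$ for Hilbertian families. Second, the best exponent $\delta$ in the estimate $D_E(a,b)\le e^{L\delta}$ for $L$-Lipschitz families is
\begin{equation}\label{delta}
\delta(a,b)=\inf_{u,v\in\I}\int d(a\circ u,b\circ v)\,dm,
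\end{equation}
and it cannot be improved for Hilbertian families (Theorem \ref{distortion}).

The closest recent work that we know is by Roy \cite[Th.~D]{Roy}. He shows that the monotone matrix means which respect unitary conjugation, direct sums and tensor products are the limits of circle interpolations of positive matrices. That theorem describes which means occur, whereas Theorem \ref{main} tells when two arrangements give the same mean. Roy's proof also passes from inequalities to analytic discs. The link between interpolation and polynomial hulls is much older, see \cite{Slod}. From \cite{CCRSW,Qiu} we take the inner function attached to a measurable set, and from \cite{Qiu} the idea of testing on small perturbations. Common inner factors play a similar role in the study of commutants of analytic Toeplitz operators \cite{Cowen}.

\bigskip

The plan is as follows.

In \S\ref{s1} we prove the formula for the optimal exponent, using Poletsky's description of polynomial hulls.

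In \S\ref{s2} we state the main theorem and prove its central implication. Three-dimensional families determine the spectral measures of certain Hankel operators, and the atoms of these measures detect common zeros of analytic functions.

In \S\ref{s3} we complete the proof with the help of a theorem of Aleksandrov, and we attach a canonical model to each arrangement.

In \S\ref{s4} we treat arcs, for which two-dimensional Hilbert spaces suffice, and we estimate some exponents. We do not know whether dimension two suffices in general.

\section{A distortion formula}\label{s1}

\begin{thm}\label{distortion}
Let $a,b$ be arrangements and let $\delta(a,b)$ be given by \eqref{delta}.
\begin{enumerate}
\item Every $L$-Lipschitz family satisfies $D_E(a,b)\le e^{L\delta(a,b)}$.
\item If $\rho<\delta(a,b)$, then for arbitrarily large $L$ there is an $L$-Lipschitz Hilbertian family with $D_E(a,b)\ge e^{L\rho}$.
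\end{enumerate}
\end{thm}

All our families will be built from analytic kernels of finite rank.

\begin{lem}\label{kernel}
Let $f,g\in H^\infty(\C^N)$ and $L>0$. Suppose that
$$|f(\gamma)\cdot g(\gamma')|\le e^{Ld(a(\gamma),b(\gamma'))}\quad\text{for a.e. }(\gamma,\gamma')\in\T^2.$$
Then some $L$-Lipschitz family of dimension $N$ has $D_E(a,b)\ge|f(0)\cdot g(0)|$.
\end{lem}

\begin{proof}
We may assume $f(0)\ne0$. Let $\Sigma\subset\Omega\times\C^N$ be the compact support of the distribution of $(b,g)$, and set
$$\|x\|_\omega=\max\Big\{\frac{|x|}{\|f\|_\infty},\ \max_{(\omega',\xi)\in\Sigma}|x\cdot\xi|\,e^{-Ld(\omega,\omega')}\Big\}.$$
This family is $L$-Lipschitz. By Fubini's theorem and continuity on $\Sigma$, we have $\|f(\gamma)\|_{a(\gamma)}\le1$ a.e. Hence $\|f(0)\|_{E[a]}\le1$.

For a.e.\ $\gamma$ the point $(b(\gamma),g(\gamma))$ lies in $\Sigma$, so $|x\cdot g(\gamma)|\le\|x\|_{b(\gamma)}$ for all $x$. If $F\in H^\infty(\C^N)$ and $F(0)=f(0)$, it follows that
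$$|f(0)\cdot g(0)|\le\|F\cdot g\|_\infty\le\esssup_\gamma\|F(\gamma)\|_{b(\gamma)}.$$
Thus $\|f(0)\|_{E[b]}\ge|f(0)\cdot g(0)|$.
\end{proof}

To find kernels we use the following result from \cite{Pol}, see also \cite[Th.~2.1]{DF}.

\begin{poletsky}
Let $x_0$ belong to the polynomial hull $\widehat X$ of a compact set $X\subset\C^n$. Let $G$ be a bounded open set containing $\widehat X$, and let $\eps>0$. Then there is a continuous map $F:\overline\D\to G$, holomorphic in $\D$, such that $F(0)=x_0$ and $m\{\operatorname{dist}(F,X)\ge\eps\}<\eps$.
\end{poletsky}

\begin{lem}\label{polynomial}
Let $\kappa:\T^2\to[0,\infty)$ be continuous and let
$$\rho<\inf_{u,v\in\I}\int\kappa(u,v)\,dm.$$
Then there are an integer $k\ge1$ and a polynomial $p(z,w)$ such that $|p|\le e^{k\kappa}$ on $\T^2$ and $|p(0,0)|>e^{k\rho}$.
\end{lem}

\begin{proof}
Extend $\kappa$ continuously to $\C^2$ and consider the Hartogs set
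$$X=\{(z,w,\lambda):(z,w)\in\T^2,\ |\lambda|\le e^{-\kappa(z,w)}\}\subset\overline\D^{\,3}.$$
We claim that $x_0=(0,0,e^{-\rho})$ is not in $\widehat X$.

Otherwise there are analytic discs $(u_j,v_j,h_j)$ in $(1+1/j)\D^3$, centred at $x_0$, whose distance to $X$ tends to $0$ in measure on $\T$. The positive part of $\log|h_j|+\kappa(u_j,v_j)$ is uniformly bounded and tends to $0$ in measure. Therefore
$$-\rho=\log|h_j(0)|\le\int\log|h_j|\,dm\le-\int\kappa(u_j,v_j)\,dm+o(1).$$
The function $U_j=u_j/(1+1/j)$ is bounded by $1$ and vanishes at $0$, and $\|U_j\|_2\to1$. By Carath\'eodory's theorem \cite[Th.~I.2.1]{Gar}, applied to $U_j/z$, it is a pointwise limit in $\D$ of finite Blaschke products $B_n\in\I$. These converge weakly in $L^2$, so $\|B_n-U_j\|_2^2\to1-\|U_j\|_2^2$. The same applies to $v_j$. We can thus choose $\tilde u_j,\tilde v_j\in\I$ with $\|\tilde u_j-u_j\|_2+\|\tilde v_j-v_j\|_2\to0$. Then $\limsup\int\kappa(\tilde u_j,\tilde v_j)\,dm\le\rho$, contrary to the hypothesis. The claim follows.

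Take a polynomial $R$ with $|R|\le1$ on $X$ and $|R(x_0)|>1$. Choose $n$ with $|R(x_0)|^n>n\deg R+1$, and write
$$R^n=\sum_{k=0}^{n\deg R}p_k(z,w)\lambda^k.$$
Cauchy's estimates in $\lambda$ give $|p_k|\le e^{k\kappa}$ on $\T^2$. By the choice of $n$, some $k$ satisfies $|p_k(0,0)|e^{-k\rho}>1$. This $k$ is not $0$, since $|p_0|\le1$ on $\T^2$.
\end{proof}

We also need a continuous approximation of the cost. For every $\eps>0$ there are a continuous $\kappa\ge0$ on $\T^2$ and a bounded Borel $\beta\ge0$ on $\T$ such that
\begin{equation}\label{lusin}
|\kappa(\gamma,\gamma')-d(a(\gamma),b(\gamma'))|\le\beta(\gamma)+\beta(\gamma'),\qquad\int\beta\,dm\le\eps.
\end{equation}
Indeed, by Lusin's theorem $a$ and $b$ are continuous on a compact set $K$ of measure close to $1$. Extend $d(a(\gamma),b(\gamma'))$ from $K\times K$ to a continuous $\kappa:\T^2\to[0,\operatorname{diam}\Omega]$, and take $\beta=(\operatorname{diam}\Omega)1_{\T\setminus K}$.

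\begin{proof}[Proof of Theorem \ref{distortion}]
(1) Let $u,v\in\I$ and let $h$ be an outer function with $|h|=e^{-Ld(a\circ u,b\circ v)}$ on $\T$. Then $\|hf\|_{b\circ v}\le\|f\|_{a\circ u}$ a.e.\ for every $f\in H^\infty(\C^N)$. By Proposition \ref{invariance},
$$D_E(a,b)=D_E(a\circ u,b\circ v)\le|h(0)|^{-1}=\exp\Big(L\int d(a\circ u,b\circ v)\,dm\Big).$$

(2) Write $\delta=\delta(a,b)$, fix $\eps>0$ and take $\kappa,\beta$ as in \eqref{lusin}. Then $\int\kappa(u,v)\,dm\ge\delta-2\eps$ for all $u,v\in\I$. Lemma \ref{polynomial} gives $k$ and $p$ with $|p|\le e^{k\kappa}$ on $\T^2$ and $|p(0,0)|>e^{k(\delta-3\eps)}$. Let $h$ be outer with $|h|=e^{-\beta}$. For $n\ge1$ put $L=nk$ and
$$q(z,w)=p(z,w)^nh(z)^Lh(w)^L.$$
Then $|q(\gamma,\gamma')|\le e^{Ld(a(\gamma),b(\gamma'))}$ a.e., and $|q(0,0)|\ge e^{L(\delta-5\eps)}$. Expanding $p^n$ in powers of $w$, we can write $q=f(z)\cdot g(w)$ with $f,g\in H^\infty(\C^N)$ and $N=n\deg p+1$. Lemma \ref{kernel} yields an $L$-Lipschitz family $E$ with $D_E(a,b)\ge e^{L(\delta-5\eps)}$.

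It remains to make the family Hilbertian. Let $\omega_1,\dots,\omega_M$ be an $\eps$-net of $\Omega$. By John's theorem there are Hilbertian norms with $\|x\|_{\omega_j}\le|x|_j\le\sqrt N\|x\|_{\omega_j}$. The norms
$$|x|_\omega=\Big(\sum_{j=1}^Me^{-2Ld(\omega,\omega_j)}|x|_j^2\Big)^{1/2}$$
form an $L$-Lipschitz Hilbertian family $H$, and
$$e^{-2L\eps}\|x\|_\omega\le|x|_\omega\le\sqrt{MN}\,\|x\|_\omega.$$
Hence $D_H(a,b)\ge(MN)^{-1/2}e^{L(\delta-7\eps)}$. Here $M$ does not depend on $n$, and $N=O(L)$. Choose $7\eps<\delta-\rho$ and let $n\to\infty$.
\end{proof}

\section{Interpolation for three-dimensional spaces}\label{s2}

For a bounded Borel function $s:\Omega\to\R$, put
$$\psi^a_s(z)=\int\frac{\gamma+z}{\gamma-z}\,s(a(\gamma))\,dm(\gamma),\qquad z\in\D.$$
On $\T$ we have $\psi_s^a=\int s\circ a\,dm+2P_+(s\circ a)$ and $\re\psi^a_s=s\circ a$. Here is the main result.

\begin{thm}\label{main}
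For two arrangements $a,b:\T\to\Omega$, the following are equivalent.
\begin{enumerate}
\item[(i)] $E[a]=E[b]$ isometrically for every family $E$.
\item[(ii)] $D_E(a,b)$ is bounded over all Lipschitz Hilbertian families $E$, of all dimensions and all Lipschitz constants.
\item[(iii)] $D_E(a,b)\le1$ for every Lipschitz family $E$ of dimension $3$.
\item[(iv)] There are nonconstant holomorphic germs $u,v$ at $0$, with $u(0)=v(0)=0$, such that $\psi^a_s\circ u=\psi^b_s\circ v$ near $0$ for every bounded Borel $s:\Omega\to\R$.
\item[(v)] There are an arrangement $c$ and $\varphi_1,\varphi_2\in\I$ such that $a=c\circ\varphi_1$ and $b=c\circ\varphi_2$ a.e.
\end{enumerate}
\end{thm}

Proposition \ref{invariance} gives (v)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial. If (ii) holds, then $\delta(a,b)=0$ by Theorem \ref{distortion}(2), and (iii) follows from Theorem \ref{distortion}(1). In this section we prove (iii)$\Rightarrow$(iv). The implication (iv)$\Rightarrow$(v) is proved in \S\ref{s3}.

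We first translate (iii) into a statement about couplings. Let $\Pi$ be the weak$^*$ compact set of probability measures on $\T^2$ whose two marginals are $m$. For $f,g\in L^2$, the map $\pi\mapsto\int f(\gamma)g(\gamma')\,d\pi$ is bounded by $\|f\|_2\|g\|_2$ on $\Pi$. It is continuous, as one sees by approximating $f$ and $g$ by continuous functions. By \eqref{lusin}, the map $\pi\mapsto\int d(a(\gamma),b(\gamma'))\,d\pi$ is continuous as well. For Borel maps $\alpha,\alpha'$ from $\T$ to a separable metric space $Y$, let
$$\Pi(\alpha,\alpha')=\{\pi\in\Pi:\alpha(\gamma)=\alpha'(\gamma')\ \pi\text{-a.e.}\}.$$
In particular, $\Pi(a,b)$ is compact.

We say that $(\alpha,\alpha')$ has \emph{property $(C_N)$} if for all $g,g'\in H^2_0(\C^N)$ there is $\pi\in\Pi(\alpha,\alpha')$ with
$$\re\int g(\gamma)\cdot g'(\gamma')\,d\pi\le0.$$
This property is symmetric in $\alpha$ and $\alpha'$. It implies $(C_1)$, and it implies that $\alpha$ and $\alpha'$ have the same distribution. Since $\int g\,dm=0$, one may equally allow $g'\in H^2(\C^N)$.

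\begin{lem}\label{coupling}
If $D_E(a,b)\le1$ for all Lipschitz families of dimension $N+1$, then $(a,b)$ has $(C_N)$.
\end{lem}

\begin{proof}
By compactness of $\Pi(a,b)$, we may assume that $g,g'$ are polynomials. Let $M=\|g\|_\infty\|g'\|_\infty$, fix $L>0$ and put
$$\Lambda_L(\gamma,\gamma')=\re\big(g(\gamma)\cdot g'(\gamma')\big)+Ld(a(\gamma),b(\gamma')).$$
Suppose that $\min_\Pi\int\Lambda_L\,d\pi>0$. The Kantorovich duality theorem \cite[Th.~1.3]{Vil} says that, for a continuous cost, the minimum over $\Pi$ is the supremum of $\int(\beta_1+\beta_2)\,dm$ over continuous $\beta_1,\beta_2$ with $\beta_1(\gamma)+\beta_2(\gamma')$ below the cost. Apply it to $\re(g\cdot g')+L\kappa$, with $\kappa,\beta$ as in \eqref{lusin} and $\eps$ small, and subtract $L\beta$ from both potentials. We get bounded Borel functions $\beta_1,\beta_2$ with
$$\beta_1(\gamma)+\beta_2(\gamma')\le\Lambda_L(\gamma,\gamma'),\qquad\sigma:=\int(\beta_1+\beta_2)\,dm>0.$$
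For $\tau>0$, let $h_j$ be outer with $|h_j|=e^{\tau\beta_j}$, and set
$$q(z,w)=e^{-\tau^2M^2/2}\big(1-\tau g(z)\cdot g'(w)\big)h_1(z)h_2(w).$$
This kernel has the form required by Lemma \ref{kernel} in dimension $N+1$. Since $|1-\zeta|\le\exp(-\re\zeta+|\zeta|^2/2)$, we have $|q(\gamma,\gamma')|\le e^{\tau Ld(a(\gamma),b(\gamma'))}$ a.e. But $|q(0,0)|=e^{\tau\sigma-\tau^2M^2/2}>1$ for small $\tau$, which contradicts the hypothesis.

So for every $L$ there is $\pi_L\in\Pi$ with $\int\Lambda_L\,d\pi_L\le0$. Then $\re\int g\cdot g'\,d\pi_L\le0$ and $\int d(a(\gamma),b(\gamma'))\,d\pi_L\le M/L$. Any cluster point of $\pi_L$ as $L\to\infty$ has the required properties.
\end{proof}

In the next lemma $H^2_0$ is regarded as a real Hilbert space, with $\langle f,g\rangle=\re\int f\bar g\,dm$.

\begin{lem}\label{hankel}
Suppose that $(\alpha,\alpha')$ has $(C_1)$, and let $F,G:Y\to\C$ be bounded Borel functions. Define a real linear operator $A$ on $H^2_0$ and a vector $\xi$ by
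$$Ag=P_+\big((F\circ\alpha)\bar g\big),\qquad\xi=P_+(G\circ\alpha).$$
Define $A',\xi'$ in the same way from $\alpha'$. Then
$$\|\xi\|_2=\|\xi'\|_2\quad\text{and}\quad\|P_{\ker A}\xi\|_2=\|P_{\ker A'}\xi'\|_2,$$
where $P_{\ker A}$ is the orthogonal projection onto $\ker A$.
\end{lem}

\begin{proof}
We may assume $|F|\le1$. Then $A$ and $A'$ are selfadjoint contractions. For $-1<\tau<1$, the function
$$\Phi(y,\zeta)=|\zeta|^2+\tau\re\big(\overline{F(y)}\zeta^2\big)-2\re\big(\overline{G(y)}\zeta\big)$$
is convex in $\zeta\in\C$. For $g\in H^2_0$ we have
$$\int\Phi(\alpha,g)\,dm=\langle(1+\tau A)g,g\rangle-2\langle\xi,g\rangle,$$
and the minimum of this expression is $-\langle(1+\tau A)^{-1}\xi,\xi\rangle$.

Let $g'=(1+\tau A')^{-1}\xi'$ be the minimiser for $\alpha'$. The equation for $g'$ says that
$$h:=\overline{g'}+\tau\,\overline{F\circ\alpha'}\,g'-\overline{G\circ\alpha'}\in H^2.$$
Given $g\in H^2_0$, choose $\pi\in\Pi(\alpha,\alpha')$ with $\re\int g(\gamma)h(\gamma')\,d\pi\ge0$. By convexity, $\pi$-a.e.,
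$$\Phi(\alpha(\gamma),g(\gamma))\ge\Phi(\alpha'(\gamma'),g'(\gamma'))+2\re\big(h(\gamma')(g(\gamma)-g'(\gamma'))\big).$$
Since $\int hg'\,dm=0$, integration gives $\int\Phi(\alpha,g)\,dm\ge\int\Phi(\alpha',g')\,dm$. By symmetry the two minima are equal.

Expanding in $\tau$, we obtain $\langle A^n\xi,\xi\rangle=\langle A'^n\xi',\xi'\rangle$ for all $n\ge0$. The case $n=0$ is the first assertion. The second follows because $(1-A^2)^n\to P_{\ker A}$ strongly, and likewise for $A'$.
\end{proof}

\noindent{\bf Main idea.} One of the two coordinates in $(C_2)$ can be spent on adding two conjugate functions to the labels. The other one is then still available for Lemma \ref{hankel}.

\begin{lem}\label{refine}
Suppose that $(a,b)$ has $(C_2)$, and let $s,t:\Omega\to\R$ be bounded Borel functions. Then the maps $\alpha=(a,\psi^a_s,\psi^a_t)$ and $\alpha'=(b,\psi^b_s,\psi^b_t)$ from $\T$ to $\Omega\times\C^2$ have $(C_1)$.
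\end{lem}

\begin{proof}
Put $f=(s+it)\circ a$ and $f'=(s+it)\circ b$. Lemma \ref{hankel}, applied to $(a,b)$, gives $\|P_+f\|_2=\|P_+f'\|_2$. Let $h=\overline{f'-P_+f'}\in H^2$. If $\pi\in\Pi(a,b)$, then $f'(\gamma')=f(\gamma)$ $\pi$-a.e., so
\begin{align*}
\re\int P_+f(\gamma)h(\gamma')\,d\pi&=\|P_+f\|_2^2-\re\int P_+f(\gamma)\overline{P_+f'(\gamma')}\,d\pi\\
&=\tfrac12\int|P_+f(\gamma)-P_+f'(\gamma')|^2\,d\pi.
\end{align*}
Given $g,g'\in H^2_0$, apply $(C_2)$ to $(2nP_+f,g)$ and $(h,g')$. We get $\pi_n\in\Pi(a,b)$ with
$$n\int|P_+f(\gamma)-P_+f'(\gamma')|^2\,d\pi_n+\re\int g(\gamma)g'(\gamma')\,d\pi_n\le0.$$
A cluster point $\pi\in\Pi(a,b)$ of $(\pi_n)$ satisfies $\re\int g(\gamma)g'(\gamma')\,d\pi\le0$, and $P_+f(\gamma)=P_+f'(\gamma')$ $\pi$-a.e. Now
$$\int f\,dm+2P_+f=(s\circ a-\im\psi^a_t)+i(t\circ a+\im\psi^a_s).$$
The same formula holds for $f'$ and $b$, and $\int f\,dm=\int f'\,dm$. Hence $\pi\in\Pi(\alpha,\alpha')$.
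\end{proof}

We recall a construction from \cite{CCRSW} and \cite[Appendix]{Qiu}. Let $s_0$ be the indicator function of a Borel subset of $\Omega$, and suppose that
$$\mu:=\int s_0\circ a\,dm=\int s_0\circ b\,dm\in(0,1).$$
The functions $\psi^a_{s_0}$ and $\psi^b_{s_0}$ map $\D$ into the strip $\{0<\re\zeta<1\}$, and their boundary values lie a.e.\ on its boundary. If $\chi$ maps the strip conformally onto $\D$ and $\chi(\mu)=0$, then
\begin{equation}\label{theta}
\theta_a=\chi\circ\psi^a_{s_0}\in\I,\qquad\theta_b=\chi\circ\psi^b_{s_0}\in\I.
\end{equation}

\begin{proof}[Proof of {\rm(iii)$\Rightarrow$(iv)} in Theorem \ref{main}]
By Lemma \ref{coupling}, $(a,b)$ has $(C_2)$. In particular $a$ and $b$ have the same distribution. If they are constant, there is nothing to prove. Otherwise choose $s_0$ and define $\theta_a,\theta_b$ by \eqref{theta}. Fix a bounded Borel $t:\Omega\to\R$. The functions $\eta_a=\exp\psi^a_t$ and $\eta_b=\exp\psi^b_t$ belong to $H^\infty$.

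\step{Step 1: common inner divisors.} For $x\in\D\setminus\{0\}$ and $y\in\C$, let
$$B_a=\frac{\theta_a-x}{1-\bar x\theta_a}=I_aJ_a,$$
where $I_a$ is the greatest inner divisor of $B_a$ that divides $\eta_a-y$. (If $\eta_a\equiv y$, then $I_a=B_a$.) Define $B_b,I_b,J_b$ in the same way. We claim that
\begin{equation}\label{gcd}
|I_a(0)|=|I_b(0)|.
\end{equation}

Take $\alpha,\alpha'$ from Lemma \ref{refine}, with $s=s_0$. There are bounded Borel functions $F,G$ on $\Omega\times\C^2$ such that
$$F\circ\alpha=B_a\overline{(\eta_a-y)},\qquad G\circ\alpha=B_a,$$
and such that the same formulas hold for $\alpha'$ and $b$. Let $A,\xi$ be as in Lemma \ref{hankel}. A function $g\in H^2_0$ is in $\ker A$ if and only if $(\eta_a-y)g\in B_aH^2$, that is, if and only if $g\in J_aH^2$. Since $B_a(0)=-x\ne0$, we have $J_a(0)\ne0$, so $\ker A=J_aH^2_0$. Consequently
$$P_{\ker A}\xi=J_aP_+(\overline{J_a}B_a)=J_a(I_a-I_a(0)),\qquad\|P_{\ker A}\xi\|_2^2=1-|I_a(0)|^2.$$
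The same computation applies to $b$, and Lemma \ref{hankel} gives \eqref{gcd}.

\step{Step 2: zeros near the origin.} Let $k$ and $l$ be the orders of $\theta_a$ and $\theta_b$ at $0$. Choose injective holomorphic germs $u_0,v_0$ fixing $0$, with $\theta_a(u_0(\zeta))=\zeta^k$ and $\theta_b(v_0(\zeta))=\zeta^l$. Put
$$u(\zeta)=u_0(\zeta^l),\qquad v_j(\zeta)=v_0(e^{2\pi ij/l}\zeta^k)\quad(1\le j\le l).$$
These germs do not depend on $t$.

For small $\zeta\ne0$, apply Step 1 with $x=\zeta^{kl}$ and $y=\eta_a(u(\zeta))$. Then $I_a$ vanishes at $u(\zeta)$, so $|I_a(0)|\le|u(\zeta)|$. The $l$ distinct points $v_j(\zeta)$ are zeros of $B_b$. Suppose that $\eta_b(v_j(\zeta))\ne y$ for every $j$. Then all these points are zeros of $J_b$, and \eqref{gcd} gives
$$|\zeta|^{kl}=|I_b(0)||J_b(0)|\le|u(\zeta)|\prod_{j=1}^l|v_j(\zeta)|\le C|u(\zeta)||\zeta|^{kl},$$
with $C$ independent of $\zeta$. This is impossible for small $\zeta$.

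Hence $\prod_j(\eta_a\circ u-\eta_b\circ v_j)$ vanishes near $0$, and so one factor vanishes identically. As $\psi^a_t(0)=\psi^b_t(0)$, we obtain $\psi^a_t\circ u=\psi^b_t\circ v_j$ near $0$ for some $j$.

\step{Step 3: one branch for all $t$.} For each $j$, the functions $t$ with $\psi^a_t\circ u=\psi^b_t\circ v_j$ near $0$ form a real vector space. By Step 2, these $l$ subspaces cover the space of all bounded real Borel functions on $\Omega$. A real vector space is not a finite union of proper subspaces, so one $v_j$ works for all $t$.
\end{proof}

\section{Common inner factors}\label{s3}

Call $c$ a \emph{factor} of $a$ if $a=c\circ\varphi$ for some $\varphi\in\I$. Call $a$ \emph{reduced} if every such identity forces $\varphi$ to be a rotation. All $\sigma$-algebras below contain the null sets. We use the following result from \cite{Al}, in the form recalled in \cite[\S1.2]{AN}.

\begin{aleks}
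The conditional expectation onto a nontrivial $\sigma$-algebra of measurable subsets of $\T$ commutes with $P_+$ if and only if this $\sigma$-algebra is generated by some $\varphi\in\I$.
\end{aleks}

\begin{lem}\label{model}
Every nonconstant arrangement $e$ has a reduced factor $e_0$ which is a factor of every factor of $e$.
\end{lem}

\begin{proof}
Let $\mathcal B$ be the intersection of all $\sigma(\varphi)$, $\varphi\in\I$, for which $e$ is $\sigma(\varphi)$-measurable. Each $L^2(\sigma(\varphi))$ is invariant under the selfadjoint operator $P_+$. Hence so is $L^2(\mathcal B)$, and the conditional expectation onto $\mathcal B$ commutes with $P_+$. As $e$ is nonconstant, $\mathcal B$ is nontrivial. Thus $\mathcal B=\sigma(\varphi_0)$ with $\varphi_0\in\I$, and $e=e_0\circ\varphi_0$ for some arrangement $e_0$.

Suppose that $e=c\circ\varphi$ with $\varphi\in\I$. Then $\sigma(\varphi_0)\subset\sigma(\varphi)$, so $\varphi_0=\phi\circ\varphi$ for a Borel map $\phi:\T\to\T$. For $n\ge0$ we have $\widehat\phi(-n)=\int\varphi_0\varphi^n\,dm=0$, whence $\phi\in\I$. Since $\varphi$ preserves $m$, it follows that $c=e_0\circ\phi$.

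Finally, suppose that $e_0=c\circ\varphi$ with $\varphi\in\I$. The preceding paragraph, applied to $e=c\circ(\varphi\circ\varphi_0)$, gives $\varphi_0=\phi\circ\varphi\circ\varphi_0$ for some $\phi\in\I$. So $\phi\circ\varphi=\mathrm{id}$, and $\varphi$ is a rotation by the Schwarz lemma.
\end{proof}

\begin{proof}[Proof of {\rm(iv)$\Rightarrow$(v)} in Theorem \ref{main}]
Evaluating (iv) at $0$, we see that $a$ and $b$ have the same distribution. We may assume that they are nonconstant, and define $\theta_a,\theta_b$ by \eqref{theta}.

\step{Step 1: continuation of the germs.} The image of the germ $(u,v)$ lies in an irreducible component $X$ of the analytic curve
$$\{(z,w)\in\D^2:\theta_a(z)=\theta_b(w)\}.$$
By the identity theorem, $\psi^a_s(z)=\psi^b_s(w)$ on $X$ for every $s$. Let $\nu:R\to X$ be the normalisation of $X$. Then $R$ is a connected Riemann surface, and $\nu:R\to\D^2$ is a proper holomorphic map with finite fibres. Since $R$ carries a nonconstant bounded holomorphic function, it has a universal covering $\varpi:\D\to R$. We may assume that $\nu(\varpi(0))=(0,0)$. Writing $(U,V)=\nu\circ\varpi$, we have
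\begin{equation}\label{global}
\psi^a_s\circ U=\psi^b_s\circ V\quad\text{on }\D\text{ for every }s.
\end{equation}
In particular $\theta_a\circ U=\theta_b\circ V$, so neither $U$ nor $V$ is constant.

\step{Step 2: $U$ and $V$ are inner.} Suppose that $(U,V)(r\gamma)$ converges to a point of $\D^2$ as $r\to1$. Since $\nu$ is proper, the cluster set of $\varpi(r\gamma)$ is nonempty, compact and connected. It lies in a fibre of $\nu$, so it is a single point. As $\varpi$ is a covering, $r\gamma$ then converges in $\D$, which is absurd. Therefore $\max(|U|,|V|)=1$ a.e.\ on $\T$.

We use two standard facts about a nonconstant holomorphic self-map $U$ of $\D$, see \cite{Ryff}. Its boundary function pulls back null subsets of $\T$ to null sets. Also, for $f\in H^2$, the boundary function of $f\circ U$ is a.e.\ the composition of the boundary functions. Thus $|\theta_a\circ U|=1$ a.e.\ on $\{|U|=1\}$, while $|\theta_a\circ U|<1$ on $\{|U|<1\}$. The same holds for $\theta_b\circ V$. Since $\theta_a\circ U=\theta_b\circ V$, the sets $\{|U|=1\}$ and $\{|V|=1\}$ agree a.e. Their union has full measure, so $U,V\in\I$.

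\step{Step 3: the common factor.} Take real parts of boundary values in \eqref{global}, for a countable set of functions $s$ separating the points of $\Omega$. We get $a\circ U=b\circ V$ a.e. Call this arrangement $e$. Both $a$ and $b$ are factors of $e$, so by Lemma \ref{model} they have the common factor $e_0$.
\end{proof}

\begin{cor}
Every nonconstant arrangement has a reduced factor, which is unique up to a rotation of $\T$. Two nonconstant arrangements give the same interpolation space for all families if and only if their reduced factors differ by a rotation.
\end{cor}

\begin{proof}
By Lemma \ref{model}, any reduced factor of $e$ has $e_0$ as a factor, and therefore differs from $e_0$ by a rotation. If $c$ is a common factor of $a$ and $b$, then a reduced factor of $c$ is a reduced factor of both. Now apply Theorem \ref{main}.
\end{proof}

\section{Arcs, exponents and a question}\label{s4}

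Two inner functions are needed in Theorem \ref{main}(v), as the arrangements $\gamma^2$ and $\gamma^3$ with $\Omega=\T$ show. In the presence of an arc one is enough, and the test is simpler.

\begin{prop}\label{arcs}
Suppose that, for some Borel set $\Omega_1\subset\Omega$, the set $a^{-1}(\Omega_1)$ is an arc of measure strictly between $0$ and $1$. If $E[a]=E[b]$ for all Hilbertian families of dimension $2$, then $b=a\circ\varphi$ for some $\varphi\in\I$. If $b^{-1}(\Omega_1)$ is also an arc, then $\varphi$ can be taken to be a rotation.
\end{prop}

\begin{proof}
Let $s_0=1_{\Omega_1}$, $\lambda\in\R$ and $0\le\eps<1$, and let $f:\Omega\to\overline\D$ be Borel. Consider the family
$$\|x\|_\omega^2=e^{2\lambda s_0(\omega)}|x_1|^2+|x_2|^2+2\eps\re\big(f(\omega)e^{\lambda s_0(\omega)}x_1\bar x_2\big).$$
Multiply the first coordinate by $\exp(\lambda\psi^a_{s_0})$, which is invertible in $H^\infty$. The norms on $\T$ are then given by a matrix weight $I+\eps\Delta$ with $\Delta$ bounded. By \cite[Props.~1.2 and 2.1]{Qiu}, the norm at $0$ for such a weight is given by the matrix $I+\eps\int\Delta\,dm+O(\eps^2)$. With $y_1=x_1\exp(\lambda\psi^a_{s_0}(0))$, this reads
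$$\|x\|_{E[a]}^2=|y_1|^2+|x_2|^2+2\eps\re\Big(y_1\bar x_2\int f(a)\,e^{-i\lambda\im\psi^a_{s_0}}\,dm\Big)+O(\eps^2).$$
The same formula holds for $b$. Taking $\eps=0$ gives $\psi^a_{s_0}(0)=\psi^b_{s_0}(0)$. The terms of order $\eps$, for all $f$ and $\lambda$, then show that $(a,\psi^a_{s_0})$ and $(b,\psi^b_{s_0})$ have the same distribution. Hence so do $(a,\theta_a)$ and $(b,\theta_b)$.

Since $a^{-1}(\Omega_1)$ is an arc, $\psi^a_{s_0}$ maps $\D$ conformally onto the strip. We may thus choose $\chi$ in \eqref{theta} so that $\theta_a=\mathrm{id}$. The distribution of $(a,\theta_a)$ is then carried by the graph of $a$, and therefore $b=a\circ\theta_b$. If $b^{-1}(\Omega_1)$ is an arc, then $\theta_b$ is a rotation.
\end{proof}

For $\Omega=\T$ and $a=\mathrm{id}$ we recover Theorem \ref{qiu}. The proposition also shows that the $(n-1)!$ cyclic orders of $n$ labelled arcs of given lengths define pairwise different interpolation methods.

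Next we turn to the size of the exponent.

\begin{prop}
\begin{enumerate}
\item Let $\Omega=\T$ carry a rotation invariant metric inducing the usual topology. Then
$$\delta(\mathrm{id},\Theta)\le\int d(\gamma,1)\,dm(\gamma)$$
for every measurable $\Theta:\T\to\T$, with equality for $\Theta(\gamma)=\bar\gamma$.
\item Let $\Omega=\{1,\dots,n\}$, $n\ge2$, with all nonzero distances equal to $1$. Let $\delta_n$ be the supremum of $\delta(a,b)$ over pairs with the same distribution. Then
$$1-\frac2n\le\delta_n\le1-\frac1n.$$
The lower bound holds for $n$ equal arcs and their mirror image.
\end{enumerate}
\end{prop}

\begin{proof}
The measures $(\gamma,\gamma^j)_*m\in\Pi$ converge weak$^*$ to $m\times m$ as $j\to\infty$. By the continuity noted in \S\ref{s2},
$$\delta(a,b)\le\iint d(a(\gamma),b(\gamma'))\,dm(\gamma)\,dm(\gamma').$$
This gives the upper bound in (1). In (2) the right side equals $1-\sum_km(a=k)^2\le1-1/n$.

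For the lower bounds, note that $uv\in\I$ whenever $u,v\in\I$, so $uv$ is uniformly distributed on $\T$. In (1) this gives
$$\int d(u,\bar v)\,dm=\int d(uv,1)\,dm=\int d(\gamma,1)\,dm(\gamma).$$
In (2), let $a$ label $n$ equal arcs and let $b(\gamma)=a(\bar\gamma)$. If $a\circ u=b\circ v$ at some point, then $u$ and $\bar v$ lie in the same arc, so $|\arg(uv)|\le2\pi/n$. This occurs on a set of measure $2/n$.
\end{proof}

Combine this with Theorem \ref{distortion} for $n=3$. For every $\eps>0$ and arbitrarily large $K$, there are three Hilbertian norms within a factor $K$ of each other such that exchanging two of three equal arcs changes the interpolated norm by a factor at least $K^{1/3-\eps}$.

\begin{rem}
In dimension one, $\log\|1\|_{E[a]}=\int\log\|1\|_{a(\gamma)}\,dm(\gamma)$ depends only on the distribution of $a$. The least dimension that distinguishes all inequivalent arrangements is therefore $2$ or $3$. Dimension $2$ suffices in the situation of Proposition \ref{arcs}, but we have not been able to decide whether it always does. Nor do we know whether Hilbertian families of some fixed dimension suffice.
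\end{rem}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{invariance}]
If $f\in H^\infty(\C^N)$, then $f\circ u\in H^\infty(\C^N)$ has the same value at $0$. Since $u$ preserves $m$, we get $\|x\|_{E[a\circ u]}\le\|x\|_{E[a]}$.

For the converse, let $f\in H^\infty(\C^N)$, and let $\mathbb E_u$ be the conditional expectation onto $\sigma(u)$. Write $\mathbb E_uf=f_1\circ u$. Then $\widehat{f_1}(n)=\int f\bar u^n\,dm$, which vanishes for $n<0$ and equals $f(0)$ for $n=0$. Thus $f_1\in H^\infty(\C^N)$ and $f_1(0)=f(0)$. The norm $\|\cdot\|_{a\circ u}$ is $\sigma(u)$-measurable, so the conditional Jensen inequality gives
$$\|f_1\circ u\|_{a\circ u}\le\mathbb E_u\|f\|_{a\circ u}\quad\text{a.e.}$$
Hence $\esssup\|f_1\|_a\le\esssup\|f\|_{a\circ u}$, and $\|x\|_{E[a]}\le\|x\|_{E[a\circ u]}$.
\end{proof}

\end{document}
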